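\documentclass[prd,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\begin{document}

\title{Bounds on the parameters of doubly heavy baryons in a dense medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-$1/2$ baryons $\Xi^{(\prime)}_{QQ'}$ and $\Omega^{(\prime)}_{QQ'}$ are studied in cold nuclear matter. QCD sum rules have predicted that the $\Xi^{(\prime)}_{QQ'}$ masses drop by $0.7$--$3.4$~GeV at saturation density. It is shown that the ratio of sum rules behind these predictions can report an arbitrary mass drop in a state whose spectrum is exactly that of the vacuum. The shift $U$ of the rest energy is then bounded using heavy diquark-antiquark symmetry, with recoil and hyperfine splittings kept to all orders. For every density and every interaction with the medium that respects the symmetry, we derive $U(B)-(m_{B^*}-m_B)/4\le U(\Xi_{cc})\le U(\bar D)$, together with an ordering of the heavier baryons and the corresponding relations for the $\Omega$ states. The constants in the underlying inequalities are optimal. Physical-point lattice data on $\bar DN$ scattering give lower limits on the $\Xi_{cc}N$ scattering lengths. Combined with second-order pion exchange, they lead to the estimates $U=-3$, $-15$, $-35$ and $-19$~MeV for $\Xi_{cc}$, $\Xi_{bc}$, $\Xi'_{bc}$ and $\Xi_{bb}$ at saturation, each uncertain by about $25$~MeV.
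\end{abstract}

\maketitle

\section{Introduction}

Baryons with two heavy quarks are an old prediction of the quark model \cite{GellMann}, but the doubly charmed ground states have been established only recently. The early signal of the SELEX Collaboration \cite{SELEX} was not confirmed by other experiments. The LHCb Collaboration observed the $\Xi_{cc}^{++}$ in 2017 \cite{LHCb1}. In 2026 it added the $\Xi_{cc}^{+}$ near $3620$~MeV \cite{LHCb2} and the $\Omega_{cc}^+$ near $3726$~MeV \cite{LHCb3}. These masses agree with the lattice calculation of Ref.~\cite{Brown}, which also predicts the members containing $b$ quarks.

Much less is known about these particles in a dense medium, where they probe the response of a single light valence quark to nuclear matter. In Ref.~\cite{Wang}, in-medium QCD sum rules gave mass shifts of $-1.11$ and $-3.37$~GeV for $\Xi_{cc}$ and $\Xi_{bb}$ at saturation density. The spin-$3/2$ states were treated in Ref.~\cite{AE32}. In Ref.~\cite{AE}, Azizi and Er analyzed all the spin-$1/2$ members. They found that the $\Xi_{QQ'}$ masses fall to about $80\%$ of their vacuum values at $\rho_{sat}=0.11^3$~GeV$^3$, and to $24$--$42\%$ at $1.4\rho_{sat}$. Even after the vector self-energy is added, the $\Xi_{bb}$ is bound by $0.75$~GeV in Ref.~\cite{AE} and by $2.86$~GeV in Ref.~\cite{Wang}. Potential models of the force between a doubly charmed baryon and a nucleon were built in Refs.~\cite{Riska,Meng}.

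Another source of information is heavy diquark-antiquark symmetry \cite{SW,BVR,FM,HM}, which relates a $QQ'q$ baryon to a $\bar Qq$ meson. It was used to transfer couplings between models of hadronic molecules in, for instance, Refs.~\cite{Guo,Asanuma,Sakai}. On the meson side, the $\bar D$ and $B$ self-energies in matter were calculated from pion exchange in Ref.~\cite{YS}, and their $1/m_Q$ expansion was discussed in Ref.~\cite{YS2}. The $\bar DN$ interaction is now known from lattice QCD at the physical point \cite{HAL}. However, one cannot simply equate the baryon and meson energies in matter. The two hadrons have different masses and spin multiplets, and their recoil energies and hyperfine splittings are comparable to the excitation energies of the medium.

In the present study, we show that these effects can be controlled to all orders by inequalities. They place the energy shift of the $\Xi_{cc}$ between those of the $\bar D$ and $B$ mesons, up to $11$~MeV, and they order the shifts of the other members. No expansion in the density or in the strength of the interaction is needed. Variational comparisons of hadrons, including monotonicity in the constituent mass, are well known in vacuum \cite{Nussinov}, and our lower bound follows that tradition. For the upper bound we convert the meson's many-body wave function into a baryon trial state by the quantum cloning maps of Refs.~\cite{BH,Cerf}. To our knowledge, this use of the maps and the resulting inequalities are new.

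Section II examines the sum-rule extraction of the mass and derives the inequalities. In section III we apply them to lattice data, estimate the shifts and compare with earlier predictions. Section IV contains our conclusions. The pion-exchange calculation is given in Appendix A and the inputs in Appendix B.

\section{Inequalities for the in-medium parameters of the spin-$1/2$ doubly heavy baryons}

The parameters in question are the modified mass $m^*$ and the vector self-energy $\Sigma_v$ in the dispersion relation
\begin{equation}\label{disp}
E(\bm k)=\Sigma_v+\sqrt{m^{*2}+\bm k^2}.
\end{equation}
Thus $m^*$ is the inertial mass, and the rest energy differs from the vacuum mass $m$ by
\begin{equation}\label{U}
U=m^*+\Sigma_v-m .
\end{equation}

Let us first explain why the existing determinations need to be replaced. In Refs.~\cite{Wang,AE}, the correlator of a baryon current $J$ is decomposed as $\Pi=\slashed p\,\Pi_p+\slashed u\,\Pi_u+\Pi_1$, where $u$ is the velocity of the medium. The mass $m^*$ is the ratio of the sum rules for $\Pi_1$ and $\Pi_p$. The symmetric current of Ref.~\cite{AE} is proportional to
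\begin{equation}
\epsilon_{abc}\big[(Q^{aT}Cq^b)\gamma_5Q'^c+\beta(Q^{aT}C\gamma_5q^b)Q'^c\big]+(Q\leftrightarrow Q').
\end{equation}
Take $\beta=\pm1$, both of which lie in the working region of that reference. The substitution $q\to\gamma_5q$ then gives $J\to\beta\gamma_5J$, so that $q\to e^{i\alpha\gamma_5}q$ gives $J\to e^{i\beta\alpha\gamma_5}J$. The current of Ref.~\cite{Wang} transforms in the same way, with $\beta=-1$.

For massless $u$ and $d$ quarks, $e^{i\alpha\tau_3\gamma_5}$ is an exact symmetry of the QCD Hamiltonian. Consider an equal mixture of the two vacua obtained by rotating through $\pm\alpha$. This state is stationary and parity invariant, and its excitation energies are exactly those of the ordinary vacuum. Its correlator is
\begin{align}
\Pi^{(\alpha)}&=\frac12\sum_\pm e^{\pm i\alpha\gamma_5}\big(\slashed p\,\Pi_p^{(0)}+\Pi_1^{(0)}\big)e^{\pm i\alpha\gamma_5}\nonumber\\
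&=\slashed p\,\Pi_p^{(0)}+\cos2\alpha\,\Pi_1^{(0)} .
\end{align}
For any Borel parameter and continuum threshold, the ratio of sum rules therefore returns
\begin{equation}\label{false}
\frac{m^*}{m}=\cos2\alpha=\frac{\langle\bar qq\rangle_\alpha}{\langle\bar qq\rangle_0},\qquad \Sigma_v=0,
\end{equation}
although no energy has changed. The ratio cannot distinguish a mass shift from a chiral rotation of the light quark, and Borel stability does not reveal the failure. Pions in a medium generate rotations of this kind, as was recognized for the nucleon in Refs.~\cite{LS,BK}. Indeed, it was noted in Ref.~\cite{Wang} that the extracted masses follow the quark condensate.

We therefore work directly with energies. A compact heavy diquark is a color antitriplet, as is a heavy antiquark. At leading order in the heavy-quark expansion, the light quarks and gluons are insensitive to the flavor and spin of this core \cite{SW,BVR,FM}. The low-energy Hamiltonian of a hadron $X$ in the medium, with its vacuum mass subtracted, is then
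\begin{equation}\label{H}
H_X=H_L+\frac{\bm p^2}{2m_X}+h_X .
\end{equation}
Here $\bm p$ is the hadron momentum and $h_X$ gives the vacuum hyperfine splittings, with lowest eigenvalue zero. The operator $H_L$ contains the Hamiltonian of the medium and its interaction with the hadron. It acts on the medium, on the position of the hadron, and on the isospin and the spin $\bm\ell$ of the hadron's light cloud, with $\ell=1/2$.

Our assumption is that $H_L$ is bounded below, does not act on the core spin, and is the same for all cores. It is otherwise arbitrary, and may contain tensor forces, many-body forces and any nuclear correlations. The last two terms of Eq.~(\ref{H}) are of order $1/m_Q$, but they compete with nuclear energy denominators and will be treated exactly. We omit the $1/m_Q$ corrections to the interaction itself and the finite size of the diquark.

Put the system in a finite box at density $\rho$, and measure energies from the ground state of the medium alone. Then
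\begin{equation}
U(X)=\inf{\rm spec}\,H_X .
\end{equation}
The inequalities below hold for every volume and nucleon number, and hence also in the thermodynamic limit.

For a meson with antiquark spin $\bm s$ and vector-pseudoscalar splitting $\Delta$, the hyperfine term is
\begin{equation}
h=\Delta P_1,\qquad P_1=\tfrac34+\bm s\cdot\bm\ell ,
\end{equation}
where $P_1$ projects on the vector meson. We denote the corresponding shift by $u(m,\Delta)$. For a baryon $\mathcal B$ with heavy-quark spins $\bm s_1$ and $\bm s_2$,
\begin{equation}\label{hB}
h_{\mathcal B}=c_0\,\bm s_1\cdot\bm s_2+(c_1\bm s_1+c_2\bm s_2)\cdot\bm\ell-e_0 ,
\end{equation}
where $c_1,c_2>0$ and $e_0$ sets the lowest eigenvalue to zero. The symmetry predicts $c_i=\Delta_i/2$, with $\Delta_i$ the meson splitting for the same heavy flavor \cite{BVR,FM}, but we leave the $c_i$ free.

For identical quarks only the triplet of $\bm S=\bm s_1+\bm s_2$ occurs, and Eq.~(\ref{hB}) becomes
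\begin{equation}\label{h1}
h_{\mathcal B}=\delta P_{3/2},\qquad P_{3/2}=\tfrac23(1+\bm S\cdot\bm\ell),
\end{equation}
with $\delta=3c_1/2$ the splitting between the spin-$3/2$ and spin-$1/2$ baryons. We denote this shift by $v(m,\delta)$. Since $\bm p^2$ and the projectors are nonnegative, $u$ and $v$ are nonincreasing in the mass and nondecreasing in the splitting.

To compare the baryon with the meson, we need a map between their spin spaces that leaves $H_L$ untouched and takes the free meson to the free baryon. The lowest multiplet of Eq.~(\ref{hB}) has spin $1/2$, because the expectation value in the state with $S=1$ and total spin $1/2$ lies $3(c_1+c_2)/4$ below the spin-$3/2$ eigenvalue. As $h_{\mathcal B}$ is a real matrix, this multiplet can be written as
\begin{equation}
|G_j\rangle=x\,|0\rangle_{\ell1}|j\rangle_2+y\,|0\rangle_{\ell2}|j\rangle_1,\qquad j=\uparrow,\downarrow,
\end{equation}
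with real $x$ and $y$. Here $|0\rangle_{\ell i}$ is the singlet of $\bm\ell$ and $\bm s_i$. The two vectors on the right have overlap $1/2$, so normalization requires
\begin{equation}
x^2+y^2+xy=1 .
\end{equation}
Define two operators taking the antiquark spinor $\chi$ to a state of the two heavy quarks,
\begin{equation}
K_j\chi=\frac{1}{\sqrt2}\big(x\,\chi\otimes|j\rangle+y\,|j\rangle\otimes\chi\big).
\end{equation}
They describe the asymmetric cloner of Ref.~\cite{Cerf}, which reduces to that of Ref.~\cite{BH} for $x=y$. Acting on the pseudoscalar meson they give
\begin{equation}\label{vac}
K_j|0\rangle_{\ell s}=|G_j\rangle/\sqrt2 .
\end{equation}

Write $\Phi(O)=\sum_jK_j^\dagger OK_j$. For any $2\times2$ matrices $Y$ and $Z$, the sum over $j$ yields
\begin{equation}
\Phi(Y\otimes Z)=\tfrac12\big[x^2Y\,{\rm Tr}Z+y^2Z\,{\rm Tr}Y+xy\{Y,Z\}\big].
\end{equation}
In particular,
\begin{align}
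\Phi(1)&=1, & \Phi(\bm s_1\cdot\bm s_2)&=\tfrac34xy,\nonumber\\
\Phi(\bm s_1)&=(1-y^2)\bm s, & \Phi(\bm s_2)&=(1-x^2)\bm s .
\end{align}
Hence $\Phi(h_{\mathcal B})$ is a multiple of $\bm s\cdot\bm\ell$ plus a constant. It annihilates the singlet by Eq.~(\ref{vac}), which fixes the constant:
\begin{align}
\Phi(h_{\mathcal B})&=\Delta_{\rm eff}P_1,\label{key}\\
\Delta_{\rm eff}&=c_1(1-y^2)+c_2(1-x^2)\le c_1+c_2 .\label{Deff}
\end{align}

Now let $\Psi$ be any normalized state of the meson and the medium, and set $\Psi_j=K_j\Psi$. Then $\sum_j\|\Psi_j\|^2=1$. The $K_j$ act only on the core spin, so they commute with $H_L$ and $\bm p^2$. The variational principle and Eq.~(\ref{key}) give
\begin{align}
U(\mathcal B)&\le\sum_j\langle\Psi_j|H_{\mathcal B}|\Psi_j\rangle\nonumber\\
&=\langle\Psi|H_L+\frac{\bm p^2}{2m_{\mathcal B}}+\Delta_{\rm eff}P_1|\Psi\rangle .\label{trial}
\end{align}
Taking the infimum over $\Psi$, we obtain
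\begin{equation}\label{upper}
U(\mathcal B)\le u(m_{\mathcal B},\Delta_{\rm eff})\le U(M)
\end{equation}
for every meson $M$ with the same light flavor, $m_M\le m_{\mathcal B}$ and $\Delta_M\ge\Delta_{\rm eff}$. For identical quarks $x=y=1/\sqrt3$. The $\Psi_j$ then lie in the triplet space, as they must, and $\Delta_{\rm eff}=8\delta/9$.

For the opposite direction, take any state of the spin-$1$ core and the medium. Use it as a trial state for the meson, with $\bm s_1$ as the antiquark spin and $\bm s_2$ as a spectator that does not affect the spectrum. Between triplet states $\bm s_1$ may be replaced by $\bm S/2$, so that
\begin{equation}
\langle P_1\rangle=\tfrac34+\tfrac12\langle\bm S\cdot\bm\ell\rangle=\tfrac14+\tfrac34\langle P_{3/2}\rangle .
\end{equation}
It follows that $u(m,\Delta)\le v(m,3\Delta/4)+\Delta/4$. Together with Eq.~(\ref{upper}), this gives our central result,
\begin{equation}\label{main}
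u\big(m,\tfrac43\delta\big)-\tfrac13\delta\;\le\;v(m,\delta)\;\le\;u\big(m,\tfrac89\delta\big).
\end{equation}

Neither the factor $8/9$ nor the term $\delta/3$ can be reduced without more information on $H_L$. To see this, let the medium be a single spin $1/2$ coupled very strongly to $\bm\ell$. If the pair is locked in a singlet, $\bm\ell$ projects to zero. Then $u=3\Delta/4$ and $v=2\delta/3$, and the upper bound is attained. If the pair is locked in a triplet of spin $\bm t$, then $\bm\ell$ projects to $\bm t/2$. The lowest eigenvalues of $\bm s\cdot\bm t$ and $\bm S\cdot\bm t$ are $-1$ and $-2$. Then $u=\Delta/4$ and $v=0$, and the lower bound is attained.

We now turn to the physical hadrons. The inputs of Appendix B satisfy $m_D<m_{\Xi_{cc}}<m_B$ and, with wide margins, $3\Delta_B/4<\delta_{cc}<9\Delta_D/8$. Monotonicity gives $v(m_{\Xi_{cc}},\delta_{cc})\ge v(m_B,3\Delta_B/4)$. Equations (\ref{upper}) and (\ref{main}) therefore imply, at every density,
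\begin{equation}\label{sand}
U(B)-\tfrac14\Delta_B\le U(\Xi_{cc})\le U(\bar D).
\end{equation}
The strange hadrons satisfy the same conditions, so that
\begin{equation}\label{sands}
U(B_s)-\tfrac14\Delta_{B_s}\le U(\Omega_{cc})\le U(\bar D_s).
\end{equation}
The subtracted terms are only $11$ and $12$~MeV.

For the $bc$ baryons we follow Ref.~\cite{AE} in neglecting the mixing of the two diquark spins. The $\Xi_{bc}$ is then described by Eq.~(\ref{h1}), while the $\Xi'_{bc}$ has $S=0$ and $h=0$. Let $U_\infty=\inf{\rm spec}\,H_L$ be the shift of a static meson. Using $\delta_{bb}\le\delta_{bc}\le\delta_{cc}$ and $8\delta_{bb}/9<\Delta_B$, we find
\begin{gather}
U_\infty\le U(\Xi_{bb})\le U(\Xi_{bc})\le U(\Xi_{cc}),\nonumber\\
U(\Xi_{bb})\le U(B),\qquad U_\infty\le U(\Xi'_{bc})\le U(B),\nonumber\\
0\le U(\Xi_{bc})-U(\Xi'_{bc})\le\tfrac23\delta_{bc}.\label{chain}
\end{gather}
For the last inequality, attach an unpolarized spin-$1$ core to the $\Xi'_{bc}$ ground state, which gives $\langle P_{3/2}\rangle=2/3$. The same relations hold for the $\Omega$ states and the $B_s$. If the mixing is kept, Eqs.~(\ref{Deff}) and (\ref{upper}) still bound the shift of the lowest $bc$ state by that of the $\bar D_{(s)}$, because the symmetry gives $c_1+c_2=(\Delta_D+\Delta_B)/2<\Delta_D$.

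The dependence on the heavy flavor is also limited from above. Using the $\Xi_{bb}$ ground state as a trial state for the $\Xi_{cc}$, with $P_{3/2}\le1$, we get
\begin{align}
U(\Xi_{cc})-U(\Xi_{bb})\le{}&\frac{\langle\bm p^2\rangle_{bb}}{2}\Big(\frac1{m_{\Xi_{cc}}}-\frac1{m_{\Xi_{bb}}}\Big)\nonumber\\
&+\delta_{cc}-\delta_{bb}.\label{recoil}
\end{align}

The inertial mass is obtained from the curvature of the ground-state energy $E(\bm k)$ under $\bm p\to\bm p+\bm k$ \cite{Kohn}. The function $E(\bm k)-\bm k^2/2m$ is an infimum of affine functions of $\bm k$, and so it is concave. Comparison with Eq.~(\ref{disp}) gives $m^*\ge m$ for the Hamiltonian (\ref{H}). The omitted terms can lower $m^*$, as a Lorentz-scalar potential does, but they correct the kinetic energy only at relative order $1/m_Q$. Thus
\begin{equation}\label{mstar}
m^*/m\ge1-O(1/m_Q).
\end{equation}

The upper bound has a two-body version that can be confronted with lattice data. Consider one nucleon in a channel of fixed isospin, with a short-range potential $V(\bm r)$ common to all cores and reduced mass $\mu$. Define
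\begin{equation}
\mathcal E[\psi]=\int d^3r\Big[\frac{|\nabla\psi|^2}{2\mu}+\psi^\dagger(V+h)\psi\Big].
\end{equation}
For a spin state $\chi$ with $h\chi=0$, the zero-energy solution behaves as $\psi_\chi\simeq(1+a/r)\chi$, where $a$ is the scattering-length matrix. Integration by parts gives $\mathcal E[\psi_\chi]=-2\pi\chi^\dagger a\chi/\mu$. It also gives $\mathcal E[\psi_\chi+\phi]=\mathcal E[\psi_\chi]+\mathcal E[\phi]$ for any finite-energy $\phi=O(1/r)$. If there is no bound state, then $\mathcal E[\phi]\ge0$, so $\psi_\chi$ minimizes $\mathcal E$ among functions tending to $\chi$ \cite{SR}.

Let $\psi_n$ be the meson solution with nucleon spin $n$. By Eq.~(\ref{vac}), $K_j\psi_n$ tends to $|G_j\rangle|n\rangle/\sqrt2$. Under the conditions of Eq.~(\ref{upper}), we therefore have
\begin{align}
-\frac{2\pi}{\mu_{\mathcal B}}\frac{{\rm Tr}\,a_{\mathcal B}}4&\le\frac12\sum_{j,n}\mathcal E_{\mathcal B}[K_j\psi_n]\nonumber\\
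&\le\frac12\sum_n\mathcal E_M[\psi_n]=-\frac{2\pi a_M}{\mu_M}.
\end{align}
Hence, in each isospin channel, either the baryon-nucleon system has a bound state or zero-energy resonance, or
\begin{equation}\label{scat}
\bar a_{\mathcal B}\equiv\tfrac14a(^1S_0)+\tfrac34a(^3S_1)\ge\frac{\mu_{\mathcal B}}{\mu_M}\,a_M .
\end{equation}

We close with two remarks on effects outside Eq.~(\ref{H}). First, the baryon can couple to channels with no mesonic analog. An example is $\Xi_{cc}N\to\Lambda_c\Lambda_c$, whose threshold is only about $13$~MeV higher. Adding such channels, with $H_{\mathcal B}$ as a diagonal block, enlarges the variational space. The upper bound (\ref{upper}) thus survives, although the lower bounds and the ordering may receive corrections. Second, if symmetry-breaking interactions $W_{\mathcal B}$ and $W_M$ are added, Eq.~(\ref{trial}) gives
\begin{equation}\label{W}
U(\mathcal B)\le U(M)+\langle\Phi(W_{\mathcal B})-W_M\rangle,
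\end{equation}
with the expectation value taken in the ground state of the meson in the medium.

\section{Numerical Results}

We begin with the consequences that need no model of the interaction. The HAL QCD Collaboration finds the $\bar DN$ scattering lengths $a_{I=0}=0.425(208)$~fm and $a_{I=1}=-0.235(61)$~fm \cite{HAL}, in the sign convention used above. We have combined the statistical and the larger systematic errors in quadrature. Since $\mu_{\Xi_{cc}}/\mu_D=1.19$, Eq.~(\ref{scat}) gives
\begin{align}
\bar a_{I=0}(\Xi_{cc}N)&\ge0.51\pm0.25~{\rm fm},\nonumber\\
\bar a_{I=1}(\Xi_{cc}N)&\ge-0.28\pm0.07~{\rm fm},
\end{align}
unless the channel has a bound state or zero-energy resonance. At leading order in the density of symmetric matter \cite{Dover},
\begin{equation}\label{low}
U(\bar D)=-\frac{2\pi\rho}{\mu_D}\,\frac{a_{I=0}+3a_{I=1}}4=(5\pm5)\frac{\rho}{\rho_{sat}}~{\rm MeV}.
\end{equation}
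To this order, Eq.~(\ref{low}) is an upper limit for all four $\Xi^{(\prime)}_{QQ'}$ baryons.

The earlier predictions, collected in table~\ref{tab1}, can be tested with Eq.~(\ref{recoil}). In GeV units its right-hand side is $0.089\langle\bm p^2\rangle_{bb}+0.047$. The left-hand side is $0.77\pm0.25$ in Ref.~\cite{AE} and $1.89$ in Ref.~\cite{Wang}. The central values would require a root-mean-square $\Xi_{bb}$ momentum of at least $2.8$ and $4.5$~GeV in the ground state. This is more than ten times the Fermi momentum of $0.27$~GeV, and far outside low-energy nuclear dynamics. In addition, both works find $1-m^*/m\simeq0.2$--$0.3$ with no decrease from charm to bottom, contrary to the scaling in Eq.~(\ref{mstar}).

Locating the shifts inside the bounds requires a model, and the remaining numbers in this section are estimates. We first need $U(\bar D)$ at saturation. The isospin-averaged volume integral of the lattice potential is $107$~MeV\,fm$^3$ (Appendix B). It gives a first-order energy of $19$~MeV, which omits all rescattering. Equation (\ref{low}) instead includes rescattering without Pauli blocking. We take the midpoint, and combine half the difference with the lattice error:
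\begin{equation}\label{anchor}
U(\bar D)=12\pm9~{\rm MeV}\qquad(\rho=\rho_{sat}).
\end{equation}

In spin-saturated matter the first-order energy is the same for all cores. Differences arise at second order, where the interaction of longest range is one-pion exchange. Writing its contribution as $-G_X$, we estimate
\begin{equation}\label{est}
U(X)\simeq U(\bar D)+G_{\bar D}-G_X .
\end{equation}
The $G_X$ are obtained in closed form in Appendix A, to first order in the density and with a momentum cutoff $\Lambda=0.8\pm0.2$~GeV. The resulting shifts are shown in table~\ref{tab1}.

\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}\hline\hline
 & Present study & Ref.~\cite{AE} & Ref.~\cite{Wang}\\ \hline
$\Xi_{cc}$ & $-3\pm25$ & $20\pm120$ & $-970$\\
$\Xi_{bc}$ & $-15\pm25$ & $-250\pm160$ & --\\
$\Xi'_{bc}$ & $-35\pm25$ & $-470\pm180$ & --\\
$\Xi_{bb}$ & $-19\pm25$ & $-750\pm210$ & $-2860$\\ \hline\hline
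\end{tabular}
\end{center}
\caption{The shift $U=m^*+\Sigma_v-m$ in MeV at saturation density. Our errors are strongly correlated. The entries for Ref.~\cite{AE} are formed from its $m$, $m^*$ and $\Sigma_v$, with errors added in quadrature.}
\label{tab1}
\end{table}

The uncertainty combines $9$~MeV from Eq.~(\ref{anchor}), $5$--$13$~MeV from the cutoff, and $20$~MeV for symmetry breaking and higher orders, and is rounded to $25$~MeV. The last contribution is a judgment. It is about a third of a typical $G_X$, and it matches the $19$~MeV attraction inferred for the $J/\psi$ from lattice QCD \cite{Lyu}, which indicates how strongly a heavy pair of finite size may couple to matter.

Equation (\ref{est}) also gives $U(B)=-10$~MeV and $U_\infty=-45$~MeV. With these central values Eq.~(\ref{sand}) reads
\begin{equation}
-21~{\rm MeV}\le U(\Xi_{cc})\le12~{\rm MeV},
\end{equation}
and all the relations (\ref{chain}) are satisfied. The purely pionic meson shifts of Ref.~\cite{YS}, $-35$~MeV for $\bar D$ and $-107$~MeV for $B$, would give the window $[-118,-35]$~MeV. Even this much more attractive input leaves no room for the value of Ref.~\cite{Wang}.

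Our $\Xi_{cc}$ shift agrees with the sum of the two large self-energies of Ref.~\cite{AE}, with an estimated error about five times smaller. For the baryons containing $b$ quarks, our central values are more than ten times smaller in magnitude. A linear extrapolation to $1.4\rho_{sat}$ changes the rest energies by about one percent at most.

We quote no absolute shifts for the $\Omega$ states, since we know of no comparable lattice input for $\bar D_sN$. Their shifts obey Eq.~(\ref{sands}) and the analog of Eq.~(\ref{chain}). For instance, the value $U(\Omega_{cc})\simeq0.12$~GeV that follows from Ref.~\cite{AE} would require a repulsion at least as large for the $\bar D_s$.

\section{Concluding Remarks}

With all the doubly charmed spin-$1/2$ ground states now observed, their behavior in matter is a natural next question. We showed that the ratio of sum rules previously used to answer it responds to chiral rotations of the light quark even when no energy changes. We then derived optimal inequalities between the energies of doubly heavy baryons and heavy mesons in the same medium. They are exact for the Hamiltonian (\ref{H}) at any density, and they apply equally to finite nuclei and to neutron-rich matter. In QCD they hold up to violations of diquark-antiquark symmetry in the interaction.

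Within this framework, every $\Xi^{(\prime)}_{QQ'}$ is at least as strongly attracted as the $\bar D$, and the $\Xi_{cc}$ lies no more than $11$~MeV deeper than the $B$. Our estimates put the shifts at a few tens of MeV or less, far below the GeV scale suggested earlier. A lattice calculation of the $BN$--$B^*N$ system would supply the input for the lower end of Eq.~(\ref{sand}), and $\bar D_sN$ and $B_sN$ calculations would do the same for both ends of Eq.~(\ref{sands}).

\section*{Appendix A: THE SECOND-ORDER PION-EXCHANGE ENERGY}

With $\bm\sigma=2\bm\ell$, the one-pion-exchange potential between the light cloud and a nucleon is
\begin{equation}
V(\bm q)=-C\,\frac{(\bm\sigma\cdot\bm q)(\bm\sigma_N\cdot\bm q)}{q^2+m_\pi^2}\,\bm\tau\cdot\bm\tau_N,\quad C=\frac{gg_A}{4f_\pi^2}.
\end{equation}
The coupling $g$ is common to mesons and baryons \cite{HM}. The iteration of this potential for mesons was studied in Ref.~\cite{YS}. Averaging $V^\dagger V$ over nucleon spin and isospin gives $3C^2q^4/(q^2+m_\pi^2)^2$.

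This strength is shared, with weights $w_n$, among hyperfine levels of excitation energy $\epsilon_n$. For a pseudoscalar meson all of it goes to $\epsilon=\Delta$. For a spin-$1$ core, $\bm\sigma$ projects to $-1/3$ times the Pauli matrix of the spin-$1/2$ baryon. The weights are thus $1/9$ at $\epsilon=0$ and $8/9$ at $\epsilon=\delta$. For the $\Xi'_{bc}$ and the static meson all the weight is at $\epsilon=0$.

To first order in the density, the intermediate state has energy $q^2/2\mu+\epsilon_n$. Integrating over $q<\Lambda$, we obtain
\begin{equation}
G_X=\frac{3\rho C^2\mu_X}{\pi^2}\sum_nw_n\,I\big(\sqrt{2\mu_X\epsilon_n}\big).
\end{equation}
With $d=\kappa^2-m_\pi^2$, partial fractions give
\begin{align}
I(\kappa)={}&\int_0^\Lambda\frac{q^6\,dq}{(q^2+m_\pi^2)^2(q^2+\kappa^2)}\nonumber\\
={}&\Lambda-\frac{\kappa^5}{d^2}\arctan\frac\Lambda\kappa-\frac{m_\pi^4\Lambda}{2d(\Lambda^2+m_\pi^2)}\nonumber\\
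&+\frac{m_\pi^3(5\kappa^2-3m_\pi^2)}{2d^2}\arctan\frac{\Lambda}{m_\pi}.
\end{align}
At saturation $3\rho C^2/\pi^2=0.1842$~GeV$^{-1}$, which leads to table~\ref{tab2}.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcccc}\hline\hline
$X$ & $\mu_X$ & $\Lambda=0.6$ & $\Lambda=0.8$ & $\Lambda=1.0$\\ \hline
$\bar D$ & 0.625 & 17.3 & 32.9 & 50.9\\
$\Xi_{cc}$ & 0.746 & 26.8 & 47.6 & 70.8\\
$B$ & 0.797 & 31.6 & 55.2 & 80.9\\
$\Xi_{bc}$ & 0.827 & 35.1 & 60.1 & 87.2\\
$\Xi_{bb}$ & 0.859 & 37.8 & 64.2 & 92.5\\
$\Xi'_{bc}$ & 0.827 & 51.3 & 79.5 & 108.5\\
static & 0.939 & 58.2 & 90.2 & 123.2\\ \hline\hline
\end{tabular}
\end{center}
\caption{$G_X$ in MeV at saturation density, with $\mu_X$ and $\Lambda$ in GeV.}
\label{tab2}
\end{table}

The static value $G_\infty$ also limits the higher orders in a model where the particle-hole excitations are treated as bosons $b_k$ of energy $\omega_k$. In that model
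\begin{equation}
H_L=U_1+\sum_k\big(\omega_kb_k^\dagger b_k+O_kb_k^\dagger+O_k^\dagger b_k\big),
\end{equation}
where $U_1$ is the first-order energy, $O_k\propto(\bm\sigma\cdot\bm q)\tau^ae^{-i\bm q\cdot\bm R}$ and $\bm R$ is the hadron position. Each $O_k^\dagger O_k$ is a multiple of the identity, so completing the squares gives
\begin{equation}
H_L\ge U_1-\sum_kO_k^\dagger O_k/\omega_k=U_1-G_\infty .
\end{equation}
The unperturbed trial state gives $U(\bar D)\le U_1$. In this model, therefore, all four baryon shifts lie between $U(\bar D)-G_\infty$ and $U(\bar D)$, to all orders in the pion coupling.

\section*{Appendix B: NUMERICAL INPUTS}

We use $\rho_{sat}=0.11^3$~GeV$^3=0.173$~fm$^{-3}$, $g_A=1.27$, $f_\pi=92.1$~MeV, and $g=0.57$ from the $D^*$ width. The measured masses and splittings, in MeV, are $m_\pi=138$, $m_N=939$, $m_D=1867$, $m_{D_s}=1968$, $m_B=5280$, $m_{B_s}=5367$, $m_{\Xi_{cc}}=3621$, $\Delta_D=141$, $\Delta_{D_s}=144$, $\Delta_B=45$ and $\Delta_{B_s}=49$ \cite{PDG}, and $m_{\Omega_{cc}}=3726$ \cite{LHCb3}.

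The other baryon parameters are central values from the lattice spectrum of Ref.~\cite{Brown}. In MeV, they are $m_{\Xi_{bc}}=6943$, $m_{\Xi_{bb}}=10143$, $m_{\Omega_{bc}}=6998$ and $m_{\Omega_{bb}}=10273$. The splittings $(\delta_{cc},\delta_{bc},\delta_{bb})$ are $(82,42,35)$~MeV for the $\Xi$ states and $(84,61,35)$~MeV for the $\Omega$ states. The $bc$ splittings are poorly determined, but the symmetry predicts the same ordering, namely $(106,70,34)$~MeV for the $\Xi$ states. One kinetic mass is used for all members of a hyperfine multiplet.

The $\bar DN$ potentials of Ref.~\cite{HAL} are fitted there by $\sum_iV_ie^{-r^2/r_i^2}$. In MeV and fm, the pairs $(V_i,r_i)$ for $I=0$ are $(490,0.161)$, $(107,0.702)$ and $(-97,0.860)$. For $I=1$ they are $(1163,0.130)$, $(557,0.275)$, $(154,0.620)$ and $(-24,0.902)$. The volume integrals $\pi^{3/2}\sum_iV_ir_i^3$ are $-126$ and $185$~MeV\,fm$^3$, and their average with weights $1/4$ and $3/4$ is $107$~MeV\,fm$^3$.

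\end{document}
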